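\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}^2_{\rm sym}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Len}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Gmax}{\mathcal{G}_{\max}}
\newcommand{\strain}{\boldsymbol{\varepsilon}}
\newcommand{\stress}{\boldsymbol{\sigma}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

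\noindent{\Large\bf A short proof of Griffith's criterion for phase-field fracture}

\vspace{24pt}

{\small
\noindent{\bf Abstract.}
Maggiorelli and Negri studied the time continuous limits of separate minimizers of a
phase-field energy under a monotonicity constraint. They showed that these limits are
thermodynamically consistent and obey Griffith's criterion in the steady state regime. Their
proof rests on two long arguments, one for the strong convergence of the phase field and one for
the power identity. We replace both by a single choice of test function: the increment of the
limit evolution, used as a variation in each incremental problem. The resulting inequalities
telescope and give strong convergence, after which the discrete flow rule passes directly to the
limit. We also make explicit two hypotheses missing from the original statement: equilibrium of
the datum, for the assertions at the initial time, and energy descent, for the lower bound on the
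energy release in the unsteady regime. Examples show that these assertions are false without them.

\bigskip
\noindent{\bf AMS Subject Classification: 49S05, 74A45.}
}

\section*{Introduction}

For a straight crack of length $\ell(t)$ in a brittle body, Griffith's criterion \cite{Gr}
compares the toughness $G_c$ with the \emph{energy release} $G$, the elastic energy lost per unit
of new crack. It requires that
\begin{equation}\label{e.sharp}
  \dot\ell\ge0,\qquad G\le G_c,\qquad (G-G_c)\,\dot\ell=0 .
\end{equation}
These conditions describe steady propagation. If the crack jumps, a natural substitute is
$G\ge G_c$ on the lengths that are skipped \cite{NO}. If the path is not prescribed, one may
maximize $G$ over the directions of growth and ask the crack to follow a maximizing direction.

\medskip
In the \emph{phase-field} approach \cite{BFM} the crack is replaced by a function $v$ with values
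in $[0,1]$, non-increasing in time, and its length by $\Len(v)=\frac12\|v-1\|_{H^1}^2$. The energy
is $\F(u,v)=\E(u,v)+G_c\Len(v)$, where $u$ is the displacement and $\E$ the elastic energy. At
each load step one looks for a pair $(u_k,v_k)$ which minimizes $\F$ in each variable separately,
subject to $v\le v_{k-1}$. Maggiorelli and Negri \cite{MN} reparametrize time so that the speed of
$v$ stays bounded, and let the load step vanish. The discrete times accumulate on a compact set
$I_s$, the steady state regime. Their main theorem \cite[Theorem 2.10]{MN} recovers
\eqref{e.sharp} and the choice of direction on $I_s$, for the phase-field energy release of Knees
and Negri \cite{KN}.

\medskip
Our first aim is a short proof of this theorem. Most of the work in \cite{MN} lies in two places.
Strong convergence in $H^1$ \cite[Lemma 4.5]{MN} is obtained from a chain of competitors built
backwards in time, localized on sublevel sets and controlled by equi-integrability. The flow rule
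is then deduced from a power identity \cite[Theorem 4.13]{MN}, which needs a discrete energy
inequality, convergence of the powers, and a differentiation along $I_s$. None of these steps is
needed here. The $H^1$-gradient $Z_k$ of $\F(u_k,\cdot)$ at $v_k$ satisfies
\[
  \la Z_k,\xi\ra\ge0\quad\text{for }\xi\le0,\qquad \la Z_k,v_k-v_{k-1}\ra=0 .
\]
The weak limit $v$ is itself non-increasing, so we may take $\xi=v(t_k)-v(t_{k-1})$. For the
errors $w_k=v_k-v(t_k)$ this gives
\[
  \la Z_k,w_k-w_{k-1}\ra\le0 .
\]
Since $Z_k$ equals $G_cw_k$ plus a strongly convergent term, summing over $k$ shows that $w_k\to0$
in $H^1$. Then $Z_k$ converges strongly, and the flow rule is simply the limit of
$\la Z_k,v_k-v_{k-1}\ra=0$. Besides standard functional analysis we use only the higher
integrability theorem of \cite{HMW}; no lemma of \cite{MN} is assumed.

\medskip
Our second aim is to correct the statement in two respects. First, the conclusions hold from time
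$0$ if the initial datum is an equilibrium; otherwise an initial jump must be left out. Second,
\cite{MN} asserts that the energy release is at least $G_c$ on a subset of positive measure of the
unsteady regime. For arbitrary separate minimizers this is false, because a jump may increase the
energy. We prove it in every jump that does not increase the energy, which covers staggered and
global minimization. Counterexamples for both points are in Appendix~\ref{s.ex}. Numbers and
comments refer to the arXiv version of \cite{MN} of February 2025. We have not compared it with
the text of the journal version, which also treats the spectral split.

\medskip
Finally, let us say what is borrowed. The parametrization, the set $I_s$ and the use of
monotonicity in the length bound come from \cite{MN}. The translation of the flow rule into
Griffith's criterion follows \cite{KN,MN}, and the displacement estimates are those of
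\cite{KRZ,AN}. Testing one evolution with the increments of another is classical for Moreau's
sweeping process \cite{Mo}; indeed the discrete conditions above are a catching-up scheme with a
state-dependent constraint, cf.~\cite{KM}. The linear model problem with a prescribed force is
studied by Akagi and Sato \cite{AS}. What we add is that this classical test can be made with the
weak limit, before it is known to solve anything, and with time steps that need not vanish.

\tableofcontents

\section{Notation}

Let $\Omega\subset\R^2$ be a bounded connected Lipschitz domain and let $\partial_D\Omega$ be a
non-empty relatively open part of its boundary. We take the splitting of the boundary to be
regular in the sense of Gr\"oger (see \cite{HMW}); for instance, $\partial_D\Omega$ may be a finite
union of arcs, as in \cite{AN}. This serves only for the displacement estimates in
Lemma~\ref{l.dep}. It is implicit in \cite[Lemmas 3.4 and 3.5]{MN}, where those estimates are
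quoted from the literature.

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and the norm of
$H=H^1(\Omega)$. Let
\[
  \V=H\cap L^\infty(\Omega),\qquad \Xi=\{\xi\in\V:\xi\le0\},\qquad
  \overline\Xi=\{\xi\in H:\xi\le0\}.
\]
By truncation, $\Xi$ is dense in $\overline\Xi$. The loading path is $g(s)=\alpha(s)\hat g$, with
$\alpha\in C^1([0,1])$ and $\hat g\in W^{1,q}(\Omega;\R^2)$ for some $q>2$. We set
\[
  \Phi=\{\phi\in H^1(\Omega;\R^2):\phi=0\text{ on }\partial_D\Omega\},\qquad \U(s)=g(s)+\Phi .
\]
Given $G_c,\eta>0$ and $\psi(v)=v^2+\eta$, the energy is $\F(u,v)=\E(u,v)+G_c\Len(v)$, where
\[
  \E(u,v)=\int_\Omega\psi(v)W_+(\strain(u))+W_-(\strain(u))\,dx,\qquad
  \Len(v)=\tfrac12\|v-1\|^2,
\]
and $\strain(u)$ is the symmetric gradient. The densities in \cite{MN} are given by the
volumetric-deviatoric split
\begin{equation}\label{e.split}
  W_+(e)=\mu|e_d|^2+\tfrac\kappa2(\tr^+e)^2+\delta,\qquad W_-(e)=\tfrac\kappa2(\tr^-e)^2,
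\end{equation}
where $\mu,\kappa>0$, $\delta\ge0$, and $e_d$ is the deviator of the symmetric matrix $e\in\M$.
We use only the following properties, which the spectral split also has: $W_\pm$ are non-negative
and convex, their gradients are Lipschitz and vanish at $0$, and $W_++W_-$ is strongly convex.
Thus the stress
\[
  \stress(e,v)=\psi(v)\,\partial_eW_+(e)+\partial_eW_-(e)
\]
is Lipschitz and strongly monotone in $e$, uniformly for $|v|\le1$.

By Korn's inequality $\E(\cdot,v)$ has a unique minimizer $u_{s,v}$ in $\U(s)$. The reduced energy
is $\tilde\E(s,v)=\E(u_{s,v},v)$, and the \emph{maximal energy release} is
\[
  \Gmax(s,v)=\sup\big\{-\partial_v\tilde\E(s,v)[\xi]\,:\,\xi\in\Xi,\ d\Len(v)[\xi]=1\big\}.
\]
Here $\partial_v\tilde\E(s,v)[\xi]$ is the one-sided directional derivative. By Lemma~\ref{l.dep}
it extends to a bounded linear functional on $H$, and so does $\partial_v\F(u_{s,v},v)$. A pair
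$(u,v)$ is an \emph{equilibrium} if $\partial_u\F(u,v)[\phi]=0$ for all $\phi\in\Phi$ and
$\partial_v\F(u,v)[\xi]\ge0$ for all $\xi\in\Xi$.

\section{Statement of the results}

Let $v_0\in\V$ with $0\le v_0\le1$, and let $u_0=u_{0,v_0}$. For $n\ge1$ put $s^n_k=k/n$ and
$(u^n_0,v^n_0)=(u_0,v_0)$. For $k=1,\dots,n$ take any pair such that
\begin{equation}\label{e.scheme}
\begin{cases}
  u^n_k\in\argmin\{\F(u,v^n_k):u\in\U(s^n_k)\},\\
  v^n_k\in\argmin\{\F(u^n_k,v):v\in\V,\ v\le v^n_{k-1}\}.
\end{cases}
\end{equation}
Time is parametrized as in \cite{MN}. Fix a speed $S>0$ and let
\[
  \rho^n_k=\max\Big\{\frac1n,\frac{\|v^n_k-v^n_{k-1}\|}{S}\Big\},\qquad
  T^n=\sum_{k=1}^n\rho^n_k\ge1 .
\]

\begin{lemma}\label{l.repar}
We have $0\le v^n_k\le1$, and the sequence $T^n$ is bounded. Along a subsequence with $T^n\to T$,
define the nodes $t^n_k=\frac{T}{T^n}\sum_{j=1}^k\rho^n_j$ for $k=0,\dots,n$. Let $c^n$ and $v^n$
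be the piecewise affine functions with values $s^n_k$ and $v^n_k$ at $t^n_k$, and let
$u^n(t)=u_{c^n(t),v^n(t)}$. Then, for some $p>2$, the maps $(c^n,v^n,u^n)$ are equi-Lipschitz from
$[0,T]$ to $\R\times H\times W^{1,p}(\Omega;\R^2)$.
\end{lemma}

By the theorems of Ascoli and Rellich there are a further subsequence and Lipschitz maps
$c:[0,T]\to[0,1]$ and $v:[0,T]\to H$ such that, for every $r<\infty$,
\begin{equation}\label{e.conv}
  c^n\to c\ \text{ uniformly},\qquad v^n\to v\ \text{ in }C([0,T];L^r(\Omega)),\qquad
  \dot v^n\weakto\dot v\ \text{ in }L^2(0,T;H).
\end{equation}
In particular $c$ is non-decreasing, $v$ is non-increasing, and $0\le v(t)\le v(0)=v_0$. We may
also assume that the sets $\Upsilon^n=\{t^n_0,\dots,t^n_n\}$ have a Kuratowski limit $I_s$. This
means that each point of $I_s$ is the limit of a sequence of nodes $t^n_{k_n}$, and that every
cluster point of a sequence of nodes lies in $I_s$. The set $I_s$ is compact and contains $0$ and
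$T$, so the components of $I_u=[0,T]\setminus I_s$ are at most countably many open intervals.

Fix any such subsequence and write
\[
  u(t)=u_{c(t),v(t)},\qquad f(t)=\F(u(t),v(t)),\qquad \ell(t)=\Len(v(t)),\qquad
  G(t)=\Gmax(c(t),v(t)).
\]
Put $t_*=0$ if $(u_0,v_0)$ is an equilibrium, and $t_*=\inf(I_s\setminus\{0\})$ otherwise. The
next theorem corresponds to Lemma 2.4, Theorem 2.6 and Proposition 2.8 of \cite{MN}.

\begin{theorem}\label{t.limit}
The limit evolution has the following properties.
\begin{itemize}
\item[\rm(a)] $v^n\to v$ in $H$ and $u^n\to u$ in $W^{1,p}(\Omega;\R^2)$, uniformly on $[0,T]$. On
each component of $I_u$ the control $c$ is constant and $v$ is affine, with $\|\dot v\|=S$.
\item[\rm(b)] $(u(t),v(t))$ is an equilibrium for every $t\in I_s\cap[t_*,T]$.
\item[\rm(c)] $\partial_v\F(u(t),v(t))[\dot v(t)]=0$ for a.e.~$t\in I_s$. For every $t\in[0,T]$,
\[
  f(t)=f(0)+\int_0^t\mathcal P\,d\tau+\int_{I_u\cap(0,t)}\partial_v\F(u,v)[\dot v]\,d\tau,
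\]
where $\mathcal P=(\alpha\circ c)'\int_\Omega\stress(\strain(u),v):\strain(\hat g)\,dx$ is the
power of the load.
\end{itemize}
\end{theorem}

The main result is Griffith's criterion \cite[Theorem 2.10]{MN}.

\begin{theorem}\label{t.main}
Let $v_0\not\equiv1$. Then $0\le v(t)\le1$ for all $t$ and $\dot v(t)\le0$ for a.e.~$t$. Moreover,
the following hold in $[t_*,T]$, hence in all of $[0,T]$ if the initial datum is an equilibrium:
\begin{itemize}
\item[\rm(i)] $\dot\ell(t)=d\Len(v(t))[\dot v(t)]\ge0$ for a.e.~$t$;
\item[\rm(ii)] $G(t)\le G_c$ for every $t\in I_s$;
\item[\rm(iii)] $(G(t)-G_c)\,\dot\ell(t)=0$ and
$\partial_v\tilde\E(c(t),v(t))[\dot v(t)]=-\dot\ell(t)\,G(t)$ for a.e.~$t\in I_s$;
\item[\rm(iv)] if $(a,b)$ is a component of $I_u$, then $G(b)=G_c$; if in addition $f(b)\le f(a)$,
then $G\ge G_c$ on a subset of $(a,b)$ of positive measure.
\end{itemize}
The inequality $f(b)\le f(a)$ holds for every component if the scheme satisfies the descent
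condition
\begin{equation}\label{e.descent}
  \limsup_{n\to\infty}\ \max_{1\le k\le n}\big(\F(u^n_k,v^n_k)-\F(u^n_{k-1},v^n_{k-1})\big)\le0 .
\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{e.descent} holds whenever the update has no more energy than the initial guess
$(u^n_{k-1}+g(s^n_k)-g(s^n_{k-1}),v^n_{k-1})$. Indeed the displacements are bounded in $H^1$, so
the energy of this guess is at most $\F(u^n_{k-1},v^n_{k-1})+C/n$. This includes global
minimization, the staggered scheme, and any descent method started from that guess.
\end{remark}

\section{Continuous dependence and energy variations}

We need the following special case of \cite[Theorem 1.1 and Proposition 1.2]{HMW}.

\begin{theorem}[Herzog, Meyer and Wachsmuth]\label{t.HMW}
Let $0<m\le M$. Let $A:\Omega\times\M\to\M$ be measurable in $x$, with $A(x,0)=0$ and
\[
  (A(x,e)-A(x,e')):(e-e')\ge m|e-e'|^2,\qquad |A(x,e)-A(x,e')|\le M|e-e'| .
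\]
There is $p_0>2$ such that, if $p\in[2,p_0]$, $\boldsymbol\tau\in L^p(\Omega;\M)$ and $y\in\Phi$
satisfy
\[
  \int_\Omega A(x,\strain(y)):\strain(\phi)\,dx=\int_\Omega\boldsymbol\tau:\strain(\phi)\,dx
  \qquad\text{for all }\phi\in\Phi,
\]
then $\|y\|_{W^{1,p}}\le C\|\boldsymbol\tau\|_{L^p}$. The constants $p_0$ and $C$ depend on $A$
only through $m$ and $M$.
\end{theorem}

The next lemma says that the elastic driving force is of lower order: its variation in $H$ is
controlled by a Lebesgue norm of the variation of the phase field.

\begin{lemma}\label{l.dep}
There are $p>2$, $r<\infty$ and $C>0$ with the following properties. For $s\in[0,1]$ and $v\in\V$
with $|v|\le1$, the formula
\[
  \la B(s,v),\xi\ra=\int_\Omega2v\,\xi\,W_+(\strain(u_{s,v}))\,dx,\qquad\xi\in H,
\]
defines $B(s,v)\in H$, and $\|u_{s,v}\|_{W^{1,p}}+\|B(s,v)\|\le C$. For any two such pairs,
\begin{equation}\label{e.lip}
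  \|u_{s_2,v_2}-u_{s_1,v_1}\|_{W^{1,p}}+\|B(s_2,v_2)-B(s_1,v_1)\|
  \le C\big(|s_2-s_1|+\|v_2-v_1\|_{L^r}\big).
\end{equation}
If $0\le v\le1$ and $\xi\in\Xi$, then $\partial_v\tilde\E(s,v)[\xi]=\la B(s,v),\xi\ra\le0$.
\end{lemma}

\begin{proof}
{\bf I.} Let $u_i=u_{s_i,v_i}$, $e_i=\strain(u_i)$ and $\gamma=g(s_2)-g(s_1)$. By the
Euler--Lagrange equations for $u_1$ and $u_2$, Theorem~\ref{t.HMW} applies to
$y=u_2-u_1-\gamma$ with
\[
  A(\cdot,e)=\stress(e_1+\strain(\gamma)+e,v_2)-\stress(e_1+\strain(\gamma),v_2),\qquad
  \boldsymbol\tau=\stress(e_1,v_1)-\stress(e_1+\strain(\gamma),v_2).
\]
Hence, for $2\le p\le\tilde p=\min\{p_0,q\}$,
\begin{equation}\label{e.u}
  \|u_2-u_1\|_{W^{1,p}}\le C\big(\|\gamma\|_{W^{1,p}}+\|(v_2-v_1)e_1\|_{L^p}\big).
\end{equation}
The same argument with $u_1=0$ and $\gamma=g(s_2)$ bounds all the $u_{s,v}$ in $W^{1,\tilde p}$.
Now fix $p\in(2,\tilde p)$ and let $1/r=1/p-1/\tilde p$. H\"older's inequality in \eqref{e.u} gives
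the displacement part of \eqref{e.lip}.

{\bf II.} Since $p/2>1$ and $\Omega$ is planar, $L^{p/2}(\Omega)$ embeds in the dual of $H$. So $B$
is well defined and bounded. Moreover
\[
  |v_2W_+(e_2)-v_1W_+(e_1)|\le C\big(1+|e_1|+|e_2|\big)\big(|e_2-e_1|+|v_2-v_1|(1+|e_1|)\big).
\]
By step I the first bracket is bounded in $L^p$, and the $L^p$-norm of the second is controlled by
the right-hand side of \eqref{e.lip}. This completes \eqref{e.lip}.

{\bf III.} For small $h>0$ we have $|v+h\xi|\le1$. By minimality, the quotient
$(\tilde\E(s,v+h\xi)-\tilde\E(s,v))/h$ lies between the values of
$\int_\Omega(2v\xi+h\xi^2)W_+(\strain(u))\,dx$ at $u=u_{s,v+h\xi}$ and at $u=u_{s,v}$. Both tend to
$\la B(s,v),\xi\ra$ by \eqref{e.lip}.
\end{proof}

From now on we work with the gradient
\begin{equation}\label{e.Z}
  Z(s,v)=G_c(v-1)+B(s,v),\qquad\text{so that}\qquad
  \la Z(s,v),\xi\ra=\partial_v\F(u_{s,v},v)[\xi].
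\end{equation}
Note also that $\F$ is of class $C^1$ on $W^{1,p}\times H$. Indeed $u\mapsto W_\pm(\strain(u))$ is
$C^1$ with values in $L^{p/2}$, and $v\mapsto\psi(v)$ is $C^1$ with values in the dual Lebesgue
space.

\section{Convergence of the discrete evolutions}

\subsection{Control in time}

We have $0\le v^n_k\le1$ by induction: if $v^n_{k-1}\ge0$, the positive part of $v^n_k$ is
admissible in \eqref{e.scheme}, and it has lower energy unless $v^n_k\ge0$. Put
$Z^n_k=Z(s^n_k,v^n_k)$ and $d^n_k=v^n_k-v^n_{k-1}$. The functions $v^n_k+h\xi$, for $h>0$ and
$\xi\in\Xi$, and $v^n_k+hd^n_k$, for $|h|<1$, are admissible as well. Therefore, for $k\ge1$,
\begin{equation}\label{e.KKT}
  \la Z^n_k,\xi\ra\ge0\quad\text{for all }\xi\in\overline\Xi,\qquad \la Z^n_k,d^n_k\ra=0 .
\end{equation}
Nothing else about the minimization in $v$ will be used.

\begin{proof}[Proof of Lemma~\ref{l.repar}]
For $k\ge2$, \eqref{e.KKT} at steps $k$ and $k-1$ gives $\la Z^n_k-Z^n_{k-1},d^n_k\ra\le0$. By
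\eqref{e.Z} and \eqref{e.lip},
\[
  G_c\|d^n_k\|\le\|B(s^n_k,v^n_k)-B(s^n_{k-1},v^n_{k-1})\|
  \le C\big(\tfrac1n+\|d^n_k\|_{L^r}\big).
\]
The embedding $H\subset L^r(\Omega)$ is compact, so Ehrling's lemma gives
$C\|d\|_{L^r}\le\frac12G_c\|d\|+C'\|d\|_{L^1}$ for all $d\in H$. As $d^n_k\le0$, the $L^1$-norms
telescope:
\[
  \tfrac12G_c\sum_{k=2}^n\|d^n_k\|\le C+C'\int_\Omega(v^n_1-v^n_n)\,dx\le C+C'|\Omega| .
\]
For the first step, $\la Z^n_1,d^n_1\ra=0$ yields
$G_c\|d^n_1\|\le G_c\|v_0-1\|+\|B(s^n_1,v^n_1)\|\le C$. Hence $T^n$ is bounded. By construction
$0\le\dot c^n\le T^n/T$ and $\|\dot v^n\|\le ST^n/T$, and the bound for $u^n$ follows from
\eqref{e.lip}.
\end{proof}

\subsection{Strong convergence}

Let $\beta^n(t)=\min(\Upsilon^n\cap[t,T])$ and $\beta(t)=\min(I_s\cap[t,T])$. Thus $\beta(t)=t$ on
$I_s$, and $\beta(t)=b$ on a component $(a,b)$ of $I_u$. Cluster points of $\beta^n(t)$ lie in
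$I_s\cap[t,T]$, so $\liminf_n\beta^n(t)\ge\beta(t)$. Every $t'\in I_s$ with $t'>t$ is a limit of
nodes, so $\limsup_n\beta^n(t)\le t'$. Hence $\beta^n(t)\to\beta(t)$, except possibly at the left
endpoints of the components of $I_u$.

The map $\zeta(t)=Z(c(t),v(t))$ is continuous with values in $H$, by \eqref{e.lip}. Dominated
convergence then gives
\begin{equation}\label{e.beta}
  \zeta\circ\beta^n\to\zeta\circ\beta\quad\text{strongly in }L^2(0,T;H).
\end{equation}
Let $w^n=v^n-v$ and $w^n_k=w^n(t^n_k)$. By \eqref{e.Z},
\begin{equation}\label{e.dec}
  Z^n_k=G_cw^n_k+\zeta(t^n_k)+R^n_k,\qquad\text{where}\quad\max_k\|R^n_k\|\to0 .
\end{equation}
Indeed $R^n_k$ is the value of $B(c^n,v^n)-B(c,v)$ at $t^n_k$, and this difference tends to zero
uniformly by \eqref{e.lip} and \eqref{e.conv}. The following lemma is the main step of the paper.

\begin{lemma}\label{l.key}
$\max_k\|w^n_k\|\to0$ as $n\to\infty$.
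\end{lemma}

\begin{proof}
Take $\xi=v(t^n_k)-v(t^n_{k-1})\le0$ in \eqref{e.KKT}. Since $d^n_k-\xi=w^n_k-w^n_{k-1}$, we get
\[
  \la Z^n_k,w^n_k-w^n_{k-1}\ra\le0 .
\]
Insert \eqref{e.dec} and sum up to an index $j=j_n$ at which $\|w^n_j\|$ is largest. As $w^n_0=0$
and $\la x,x-y\ra\ge\frac12\|x\|^2-\frac12\|y\|^2$,
\[
  \frac{G_c}2\|w^n_j\|^2\le G_c\sum_{k=1}^j\la w^n_k,w^n_k-w^n_{k-1}\ra
  \le-\int_0^{t^n_j}\la\zeta\circ\beta^n,\dot w^n\ra\,dt+\max_k\|R^n_k\|\int_0^T\|\dot w^n\|\,dt .
\]
The last term tends to zero. Along any subsequence for which $t^n_j$ converges, the functions
$\mathbf 1_{(0,t^n_j)}\,\zeta\circ\beta^n$ converge strongly in $L^2(0,T;H)$ by \eqref{e.beta},
while $\dot w^n\weakto0$. So the other term tends to zero too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.limit}(a)]
The maps $w^n$ are equi-Lipschitz, so Lemma~\ref{l.key} gives $w^n(t)\to0$ in $H$ for $t\in I_s$.

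Let $(a,b)$ be a component of $I_u$, and choose $k=k_n$ so that $(t^n_{k-1},t^n_k]$ contains its
midpoint. The convergence of $\beta^n$ at the midpoint gives $t^n_k\to b$, and symmetrically
$t^n_{k-1}\to a$. By Lemma~\ref{l.key} and \eqref{e.conv},
\begin{equation}\label{e.ends}
  (s^n_{k-1},v^n_{k-1})\to(c(a),v(a)),\qquad (s^n_k,v^n_k)\to(c(b),v(b))\qquad
  \text{in }\R\times H .
\end{equation}
So $c(a)=c(b)$, and for $t\in(a,b)$ the functions $v^n(t)$ converge in $H$ to the affine
interpolation of $v(a)$ and $v(b)$. Since $\rho^n_k\to b-a>0$, we have $\|d^n_k\|=S\rho^n_k$ for
large $n$, whence $\|v(b)-v(a)\|=S(b-a)$.

Pointwise convergence of equi-Lipschitz maps on $[0,T]$ is uniform, and the convergence of $u^n$
follows from \eqref{e.lip}.
\end{proof}

\subsection{Equilibrium and power identity}

\begin{proof}[Proof of Theorem~\ref{t.limit}(b) and (c)]
By \eqref{e.dec} and Lemma~\ref{l.key} we have $\max_k\|Z^n_k-\zeta(t^n_k)\|\to0$. We pass to the
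limit in the two relations \eqref{e.KKT}.

{\bf I.} Each $t\in I_s\setminus\{0\}$ is a limit of nodes $t^n_k$ with $k\ge1$. Hence
\begin{equation}\label{e.eq}
  \la\zeta(t),\xi\ra\ge0\qquad\text{for all }\xi\in\overline\Xi .
\end{equation}
This holds at $t_*$ as well, by the definition of $t_*$ and the continuity of $\zeta$. As $u(t)$
minimizes $\E(\cdot,v(t))$, we obtain (b).

{\bf II.} By \eqref{e.beta}, the step functions $Z^n$ equal to $Z^n_k$ on $(t^n_{k-1},t^n_k]$
converge to $\zeta\circ\beta$ strongly in $L^2(0,T;H)$. For every measurable $J\subset(0,T)$ we
thus have $0=\int_J\la Z^n,\dot v^n\ra\,dt\to\int_J\la\zeta\circ\beta,\dot v\ra\,dt$. Therefore
\begin{equation}\label{e.flow}
  \la\zeta(\beta(t)),\dot v(t)\ra=0\qquad\text{for a.e.~}t\in(0,T).
\end{equation}
On $I_s$ this is the first claim in (c). Finally, $f$ is Lipschitz and
$\dot u-(\alpha\circ c)'\hat g\in\Phi$, so the chain rule gives
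\begin{equation}\label{e.chain}
  \dot f=\mathcal P+\la\zeta,\dot v\ra\qquad\text{a.e.~in }(0,T).
\end{equation}
Integration yields the energy identity.
\end{proof}

\section{Griffith's criterion}

\subsection{Energy release}

\begin{lemma}\label{l.G}
Let $s\in[0,1]$ and $v\in\V$ with $0\le v\le1$ and $v\not\equiv1$. Then $\Gmax(s,v)\ge0$ and
\begin{gather}
  G_c-\Gmax(s,v)=\inf\big\{\la Z(s,v),\xi\ra\,:\,\xi\in\overline\Xi,\ d\Len(v)[\xi]=1\big\},
  \label{e.G}\\
  G_c\,d\Len(v)[\xi]\ge\la Z(s,v),\xi\ra\qquad\text{for all }\xi\in\overline\Xi .\label{e.L}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma~\ref{l.dep}, $\la Z(s,v),\xi\ra=G_c\,d\Len(v)[\xi]+\partial_v\tilde\E(s,v)[\xi]$, and the
last term is non-positive on $\overline\Xi$. This gives \eqref{e.L}, and also $\Gmax(s,v)\ge0$,
because $(v-1)/\|v-1\|^2$ is admissible in the supremum. It gives \eqref{e.G} with $\Xi$ in place
of $\overline\Xi$. Truncating and normalizing $\xi$ shows that the two infima agree.
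\end{proof}

\subsection{Steady and unsteady propagation}

\begin{proof}[Proof of Theorem~\ref{t.main}]
The bounds on $v$ and its monotonicity were noted after \eqref{e.conv}. In particular
$\dot v(t)\in\overline\Xi$ and $v(t)\not\equiv1$, so Lemma~\ref{l.G} applies at all times.

{\bf I.} Let $t\in I_s\cap[t_*,T]$. Then \eqref{e.eq} and \eqref{e.G} give $0\le G(t)\le G_c$,
which proves (ii). For a.e.~such $t$ we have $\la\zeta(t),\dot v(t)\ra=0$, and so $\dot\ell(t)\ge0$
by \eqref{e.L}. If $\dot\ell(t)>0$, the choice $\xi=\dot v(t)/\dot\ell(t)$ in \eqref{e.G} gives
$G(t)=G_c$. Whether or not $\dot\ell(t)$ vanishes, we get
\[
  G(t)\,\dot\ell(t)=G_c\,\dot\ell(t)=-\partial_v\tilde\E(c(t),v(t))[\dot v(t)],
\]
which is (iii).

{\bf II.} Let $(a,b)\subset[t_*,T]$ be a component of $I_u$, and let $\xi$ be the constant value of
$\dot v$ there. By \eqref{e.eq} and \eqref{e.L} at time $a$ we have $d\Len(v(a))[\xi]\ge0$. Hence
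\[
  d\Len(v(t))[\xi]=d\Len(v(a))[\xi]+(t-a)S^2>0\qquad\text{for }t\in(a,b].
\]
This completes (i), and shows that $\xi$ can be normalized in \eqref{e.G}. Thus, for $t\in(a,b]$,
\[
  \la\zeta(t),\xi\ra\le0\quad\Longrightarrow\quad G(t)\ge G_c .
\]
By \eqref{e.flow} we have $\la\zeta(b),\xi\ra=0$, so $G(b)=G_c$ in view of (ii). Since $c$ is
constant on $(a,b)$, \eqref{e.chain} gives $f(b)-f(a)=\int_a^b\la\zeta(t),\xi\ra\,dt$. If
$f(b)\le f(a)$, the integrand is non-positive on a set of positive measure, and (iv) follows.

Finally, by \eqref{e.ends}, \eqref{e.lip} and the continuity of $\F$, the difference $f(b)-f(a)$ is
the limit of $\F(u^n_k,v^n_k)-\F(u^n_{k-1},v^n_{k-1})$ for $k=k_n$. So \eqref{e.descent} implies
$f(b)\le f(a)$.
\end{proof}

\appendix

\section{Counterexamples}\label{s.ex}

These examples are not used in the proofs. They show that neither $t_*$ nor the condition
$f(b)\le f(a)$ can be dropped from Theorem~\ref{t.main}. In \cite{MN}, equilibrium of the datum is
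used tacitly for $k=1$ in the proof of Lemma 4.1. The inequality $f(b)\le f(a)$ is claimed there in
Lemma 5.5, whose proof discards a remainder $C|t^n_{k+1}-t^n_k|^2$ that tends to $C(b-a)^2$. We use
the densities \eqref{e.split} with $\delta=0$.

\begin{example}[Data out of equilibrium]
Let $\partial_D\Omega=\partial\Omega$, $g(s)(x)=\lambda x$ with $\lambda>0$, and $v_0\equiv\frac12$.
Then $u_0=g(0)$, and the variation $\xi\equiv-2/|\Omega|$ gives $G(0)\ge4\kappa\lambda^2$. For large
$\lambda$, (ii) fails at the point $0\in I_s$.

Next let $g=0$, and take $v_0$ with $\Len(v_0)>\Len(0)$. The elastic energy vanishes, and comparison
with the zero function in \eqref{e.scheme} gives $\ell(T)\le\Len(0)<\ell(0)$. So (i) does not hold
on the whole of $[0,T]$.
\end{example}

\begin{example}[A jump with $G<G_c$ throughout]
Let $\Omega=(0,L)\times(0,1)$ with $L>2\pi$, and let $\partial_D\Omega$ consist of the two vertical
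sides. Take $\mu=\kappa=\frac12$, $G_c=1$, $\eta=\frac1{12}$ and $\alpha\equiv1$. The function
$\chi(x_1)=1+\cos(\min\{x_1,2\pi\})$ satisfies $\chi''+\chi\ge1$ and $\chi(\pi)=\chi'(\pi)=0$. For
$0\le\theta\le\bar\theta\le\frac14$ put
\[
  z_\theta=\tfrac12+m\chi,\qquad\text{where}\quad
  m=\begin{cases}\theta&\text{if }x_1<\pi,\\ \bar\theta&\text{if }x_1>\pi.\end{cases}
\]
Then $z_\theta\in W^{2,\infty}(0,L)$, $\frac12\le z_\theta\le1$ and $z_\theta'(0)=z_\theta'(L)=0$.

Let $K_\theta=\int_0^L\psi(z_\theta)^{-1}dx_1$ and $\hat g=(K_0x_1/(3L),0)$. The displacement
$(U(x_1),0)$ defined by
\[
  U(0)=0,\qquad U'=\sigma_\theta/\psi(z_\theta),\qquad \sigma_\theta=K_0/(3K_\theta),
\]
attains the boundary datum. Its stress is the constant matrix
$\operatorname{diag}(\sigma_\theta,0)$, so it equals $u_{s,z_\theta}$. Note that
$|\sigma_\theta-\frac13|\le C\theta/L$, where $C$ now denotes absolute constants. Integrating by
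parts,
\[
  \la Z(s,z_\theta),\xi\ra=\int_\Omega\Lambda_\theta\,\xi\,dx,\qquad
  \Lambda_\theta=-z_\theta''+z_\theta-1+\sigma_\theta^2\,z_\theta/\psi(z_\theta)^2 .
\]
The function $y\mapsto y-1+y/(9\psi(y)^2)$ vanishes at $\frac12$, with derivative $-1$. Hence
$\Lambda_0=0$ for $x_1<\pi$. Since $\theta\le m\le\bar\theta$, Taylor's formula also gives
\[
  \Lambda_\theta\le-m(\chi''+\chi)+Cm^2+C\theta/L\le-m/2,
\]
once we fix $\bar\theta>0$ small and $L$ large.

Consequently each $(u_{s,z_\theta},z_\theta)$ is an equilibrium. Moreover
$\int_\Omega\Lambda_0(v-z_0)\,dx\ge0$ for all $v\le z_{\bar\theta}$, because $z_0=z_{\bar\theta}$
wherever $\Lambda_0\ne0$. By convexity, $z_0$ minimizes $\F(u_{s,z_0},\cdot)$ under the constraint
$v\le z_{\bar\theta}$. Thus the datum $v_0=z_{\bar\theta}$ and the choice $v^n_k=z_0$ for all
$k\ge1$ solve \eqref{e.scheme}. In the limit $t_*=0$ and $I_u=(0,b)$, with
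$b=\|z_{\bar\theta}-z_0\|/S$.

For $t\in I_u$ we have $v(t)=z_\theta$ with $\theta=\bar\theta(1-t/b)>0$. Since
$|{-z_\theta''}+z_\theta-1|\le1$, every $\xi\in\overline\Xi$ satisfies
\[
  \la Z(s,z_\theta),\xi\ra\ge\tfrac\theta2\|\xi\|_{L^1}\ge\tfrac\theta2\,d\Len(z_\theta)[\xi].
\]
By \eqref{e.G}, $G(t)\le G_c-\theta/2<G_c$ at every point of $I_u$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AS} G.~Akagi and K.~Sato. Evolution equations with complete irreversibility and energy
conservation. arXiv:2212.12174.

\bibitem{AN} S.~Almi and M.~Negri. Analysis of staggered evolutions for nonlinear energies in phase
field fracture. \emph{Arch. Ration. Mech. Anal.}, 236:189--252, 2020.

\bibitem{BFM} B.~Bourdin, G.~A.~Francfort, and J.-J.~Marigo. Numerical experiments in revisited
brittle fracture. \emph{J. Mech. Phys. Solids}, 48:797--826, 2000.

\bibitem{Gr} A.~A.~Griffith. The phenomena of rupture and flow in solids. \emph{Phil. Trans. Roy.
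Soc. London A}, 221:163--198, 1921.

\bibitem{HMW} R.~Herzog, C.~Meyer, and G.~Wachsmuth. Integrability of displacement and stresses in
linear and nonlinear elasticity with mixed boundary conditions. \emph{J. Math. Anal. Appl.},
382:802--813, 2011.

\bibitem{KN} D.~Knees and M.~Negri. Convergence of alternate minimization schemes for phase-field
fracture and damage. \emph{Math. Models Methods Appl. Sci.}, 27:1743--1794, 2017.

\bibitem{KRZ} D.~Knees, R.~Rossi, and C.~Zanini. A vanishing viscosity approach to a
rate-independent damage model. \emph{Math. Models Methods Appl. Sci.}, 23:565--616, 2013.

\bibitem{KM} M.~Kunze and M.~D.~P.~Monteiro Marques. On parabolic quasi-variational inequalities
and state-dependent sweeping processes. \emph{Topol. Methods Nonlinear Anal.}, 12:179--191, 1998.

\bibitem{MN} E.~Maggiorelli and M.~Negri. Energy release and Griffith's criterion for phase-field
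fracture. arXiv preprint, February 2025. Journal version: \emph{ESAIM Control Optim. Calc. Var.},
32, article 12, 2026.

\bibitem{Mo} J.-J.~Moreau. Evolution problem associated with a moving convex set in a Hilbert
space. \emph{J. Differential Equations}, 26:347--374, 1977.

\bibitem{NO} M.~Negri and C.~Ortner. Quasi-static crack propagation by Griffith's criterion.
\emph{Math. Models Methods Appl. Sci.}, 18:1895--1925, 2008.

\end{thebibliography}

\end{document}
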